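\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\def\SS{\mathcal{S}}

\title{Branches and folds of ejection-collision orbits in the planar circular\\
restricted three body problem, without computer assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study orbits of the planar circular restricted three body problem (CRTBP) which are ejected from one primary and collide with the other. An elementary shooting argument shows that such orbits exist for every mass ratio and every Jacobi constant $C\le 2$. There are at least two when $1.99\le C\le 2$, and they can be taken symmetric when the masses are equal. This contains the existence theorem that Arioli and Mireles James proved by computer for five orbits. For every mass ratio we also obtain analytic branches which merge in a fold at some $C^*>2$, and for $C$ slightly above $2$ we obtain a fold in the mass ratio. These bifurcation results hold for more parameter values than theirs, but they are less precise and do not imply them.
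\end{abstract}

\section{Introduction}\label{sec:intro}

A particle attracted by two revolving masses may reach either of them in finite time, forward or backward. The initial conditions for which this happens form the collision and ejection manifolds. After the regularization of Levi-Civita \cite{LC} these manifolds are easy to describe near the masses, but they are hard to follow any further. An orbit ejected from one mass which collides with the other is called a heteroclinic ejection-collision orbit. To find one, the two manifolds must be controlled across the whole gap between the masses.

In the CRTBP this has been done in two ways. The analytic results of Llibre \cite{Ll}, of Lacomba and Llibre \cite{LL}, and of Guardia, Lamas and Seara \cite{GLS} perturb from the rotating Kepler problem and need a small mass ratio. At specified mass ratios the known proofs are computer assisted. Capi\'nski, Kepley and Mireles James \cite{CKM} found transverse orbits in this way. Arioli and Mireles James \cite{AM}, whose work is the closest to ours, validated five individual orbits and three saddle node bifurcations, using Taylor and Chebyshev expansions and contraction estimates in Banach algebras.

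We work instead with the triangle formed by the particle and the two primaries. We start the particle on the perpendicular bisector of the primaries and shoot in both directions of time. The angular momentum about each primary is monotone in a large region. This tells us whether a shot falls short or goes long, and a fixed point theorem then gives a connected family of orbits which hit at both ends. The energy along the family is controlled by one identity. On the circle which has the primaries as a diameter, $C-2$ is the sum of two quantities, and both are positive if the orbit touches that circle from inside. The family begins inside the circle with $C$ very negative, and ends outside it with $C<2$. So $C$ rises above $2$ and comes back.

This proves the existence theorem \cite[Theorem 1]{AM} in full, and for all mass ratios. \emph{It does not prove the three bifurcation theorems of \cite{AM} at full strength.} We obtain folds in both parameters, but not their narrow enclosures, their quadratic nondegeneracy, or the particular branches at $C\approx3.203$ found there. Section \ref{sec:results} gives the exact comparison. No result of \cite{AM} is used.

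Section \ref{sec:CRTBP} sets up the equations and Section \ref{sec:results} states the theorems. Section \ref{sec:fp} constructs the connected family, Section \ref{sec:energy} follows the energy along it, and Section \ref{sec:bif} treats the folds. Two estimates are postponed to Section \ref{sec:est}. Appendix \ref{sec:lit} records the sources of the methods.

\section{The planar circular restricted three body problem}\label{sec:CRTBP}

Let $m_1=1-\mu$ and $m_2=\mu$, with $0<\mu<1$. We use a rotating complex coordinate $z=x+iy$ in which $m_1$ is at $z_1=0$ and $m_2$ is at $z_2=1$. With $r_j=|z-z_j|$, the equation of motion is
\begin{equation}\label{eq:ode}
z''+2iz'=m_1(1-r_1^{-3})\,z+m_2(1-r_2^{-3})(z-1).
\end{equation}
It conserves the Jacobi constant, which we also call the energy,
\begin{equation}\label{eq:C}
C=3+m_1\varphi(r_1)+m_2\varphi(r_2)-|z'|^2,\qquad \varphi(r)=r^2+\frac2r-3 .
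\end{equation}
Note that $\varphi(1)=0$ and that $\varphi'(r)=2(r-r^{-2})<0$ for $r<1$. The position variable of \cite{AM} is $\mu-z$, and $C$ is normalized as it is there.

\begin{definition}
An $m_1$ to $m_2$ ejection-collision orbit is a solution of \eqref{eq:ode} on a bounded open interval which tends to $z_1$ at the left endpoint and to $z_2$ at the right endpoint.
\end{definition}

If $z(t)$ is a solution then so is $\bar z(-t)$. Hence all our results also hold for $m_2$ to $m_1$ orbits. Moreover $1-\bar z(-t)$ solves the equation with the masses exchanged. We call this the \emph{mirror symmetry}. For $\mu=1/2$, an orbit is \emph{symmetric} if it is its own mirror image.

\subsection{The triangle formed by the three bodies}

For $y>0$, let $\theta_1,\theta_2,\gamma$ be the interior angles of the triangle $z_1z_2z$ at $z_1,z_2,z$. The angles $\theta_1,\theta_2$ are coordinates on the upper half plane, and
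\[
r_1=\frac{\sin\theta_2}{\sin\gamma},\qquad r_2=\frac{\sin\theta_1}{\sin\gamma},\qquad y=r_1\sin\theta_1=r_1r_2\sin\gamma .
\]
Put
\[
u_1=-\theta_1',\qquad u_2=\theta_2',\qquad h_j=r_j^2(1-u_j).
\]
Thus $u_j$ is the clockwise angular velocity about $m_j$, and $h_j$ is the angular momentum about $m_j$ in non-rotating axes. We have $\gamma'=u_1-u_2$ and
\begin{equation}\label{eq:u}
r_1^2u_1=yx'-xy',\qquad r_2^2u_2=yx'+(1-x)y'.
\end{equation}
These formulas define $u_j$ and $h_j$ on the real axis as well. Multiplying \eqref{eq:ode} by $\bar z-z_j$ and taking imaginary parts gives
\begin{equation}\label{eq:h}
h_1'=m_2(1-r_2^{-3})\,y,\qquad h_2'=m_1(r_1^{-3}-1)\,y .
\end{equation}
Writing the velocity in the two polar frames gives $r_1'-ir_1u_1=e^{i\gamma}(r_2'-ir_2u_2)$. Hence
\begin{equation}\label{eq:r}
r_1'\sin\gamma=r_2u_2-r_1u_1\cos\gamma,\qquad
r_2'\sin\gamma=r_2u_2\cos\gamma-r_1u_1,\qquad
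r_2'+r_1u_1\sin\gamma=r_1'\cos\gamma .
\end{equation}

\subsection{Regularized coordinates}\label{sec:reg}

We use the following classical facts \cite{LC}, \cite[Chapter 3]{Sz}. A bounded solution can cease to exist only by converging to a primary. Under the substitution $z-z_j=\zeta^2$, $dt=4|\zeta|^2ds$, solutions of energy $C$ satisfy a second order equation for $\zeta(s)$ which is real analytic near $\zeta=0$, also in the parameters $C$ and $\mu$. A collision with $m_j$ is a passage through $\zeta=0$, and there $|d\zeta/ds|^2=8m_j$. In particular the orbits ejected from $m_1$ form an analytic family with parameters $(\alpha,C,\mu)$, where the \emph{ejection angle} $\alpha$ is the limit of $\arg z$.

Near a collision with $m_j$ at time $T$, the distance $r_j$ is therefore monotone. Also $h_j\to0$, since $|z'|=O(r_j^{-1/2})$. By \eqref{eq:h} we have $h_j'=O(r_j^2)$, so $h_j=O(r_j^2|T-t|)$. Thus
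\begin{equation}\label{eq:lim}
h_j\to0\quad\text{and}\quad u_j\to1\qquad\text{at a collision with } m_j ,
\end{equation}
uniformly over nearby collision orbits.

\section{Statement of the main results}\label{sec:results}

Let $D$ be the open disk with diameter $[z_1,z_2]$. In the upper half plane it is the set where $\gamma>\pi/2$.

\begin{theorem}\label{th:exist}
Let $0<\mu<1$.
\begin{enumerate}
\item For every $C\le2$ there is an $m_1$ to $m_2$ ejection-collision orbit of energy $C$ contained in $D$.
\item For $1.99\le C\le2$ there is another one, which leaves $\overline D$.
\end{enumerate}
If $\mu=1/2$, both orbits can be taken symmetric.
\end{theorem}

We next vary a parameter. Fix one of $\mu,C$ and call the other $\tau$. A family of orbits is called analytic if its ejection angle is real analytic in $\tau$. Orbits are called close if they are close in regularized coordinates from ejection to collision.

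\begin{definition}
An ejection-collision orbit with parameter $\tau^*$ is a fold if the other ejection-collision orbits close to it form a positive even number of disjoint analytic branches, all parameterized by $\tau$ in an open interval on the same side of $\tau^*$, and all converging to the given orbit as $\tau\to\tau^*$.
\end{definition}

\begin{theorem}\label{th:foldC}
For every $0<\mu<1$ there are a number $C^*$ with
\[
2<C^*<\min\bigl\{4-\sqrt2,\ 2+4\sqrt{\mu(1-\mu)}\bigr\}
\]
and a connected family of $m_1$ to $m_2$ ejection-collision orbits whose energies fill $(-\infty,C^*]$. The family has a fold at $C^*$, with branches on the side $C<C^*$.
\end{theorem}

\begin{theorem}\label{th:foldmu}
There is $c_0>2$ such that, for every $C\in(2,c_0)$, the $m_1$ to $m_2$ ejection-collision orbits of energy $C$ have a fold at some $\mu_*\in(0,1/2)$, with branches on the side $\mu>\mu_*$.
\end{theorem}

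We compare these statements with \cite{AM}, using the numbering of its arXiv version. Let $\mu_{em}\approx0.0123$ be the Earth-Moon mass ratio used there.
\begin{itemize}
\item Theorem 1 of \cite{AM} gives orbits at $(\mu,C)=(\mu_{em},2)$ and $(\mu_{em},845/512)$, a symmetric orbit at $(1/2,-6)$, and two symmetric orbits at $(1/2,2)$. All of this is contained in Theorem \ref{th:exist}.
\item Theorems 3 and 4 of \cite{AM} give saddle nodes at $C^*\approx2.0637$ for $\mu=1/2$ and at $C^*\approx2.00208$ for $\mu=\mu_{em}$, with explicit parameter intervals for the branches. Theorem \ref{th:foldC} gives a fold for every $\mu$, but in these two cases it only places $C^*$ in $(2,2.59)$ and $(2,2.45)$. We do not show that the fold is quadratic, that it has exactly two branches, or that it is the one found in \cite{AM}.
\item Theorem 2 of \cite{AM} gives two branches over $[\mu_*,1/2]$ at $C=205/64$. We do not prove it. Theorem \ref{th:foldmu} is a local analogue at other energies.
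\end{itemize}

\section{The fixed point equation}\label{sec:fp}

Define acute angles $\theta_0$ and $\gamma_0=\pi-2\theta_0$ by
\[
\cos^2\theta_0=\tfrac7{20},\qquad\text{so that}\qquad \cos\gamma_0=\tfrac3{10},\quad \theta_0<1<\tfrac\pi3<\gamma_0<\tfrac\pi2 .
\]
Let $P=(0,\theta_0]\times[1,30]^2$. To $p=(\theta,a_1,a_2)\in P$ we attach the solution with
\[
\theta_1=\theta_2=\theta,\qquad u_1=a_1,\qquad u_2=a_2\qquad\text{at } t=0 .
\]
It starts on the line $x=1/2$, at distance $r=1/(2\cos\theta)\in(1/2,\sqrt{5/7}\,]$ from both primaries. By \eqref{eq:u},
\[
x'(0)=\frac{a_1+a_2}{2\sin2\theta}\ge\frac1{\sin2\theta}.
\]
Its energy therefore satisfies
\begin{equation}\label{eq:Cbound}
C\le r^2+\frac2r-\frac1{\sin^22\theta}=4\cos\theta-\frac1{4\sin^2\theta}.
\end{equation}
The right side tends to $-\infty$ as $\theta\to0$. At $\theta_0$ it equals $\sqrt{5.6}-5/13<1.99$. It is always less than $4-\sqrt2$, because $\cos\theta<1-\frac12\sin^2\theta$.

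We follow the solution forward in the half disk $B=\{y>0,\ r_2<1\}$. Let $[0,T)$ be the maximal interval on which it exists and stays in $B$. We call $p$ a \emph{hit} if $z(t)\to z_2$ as $t\to T$. We call $p$ \emph{short} if $z(T)$ lies in the segment $(0,1)$, and \emph{long} if $z(T)$ lies in $(1,2]$ or on the open semicircle $\{r_2=1,\ y>0\}$.

\begin{lemma}\label{lem:exit}
On $(0,T)$ the function $h_1$ is negative and decreasing, $u_1>1$, and $T\le\theta<1$. Every $p\in P$ is short, long or a hit. Being short and being long are open conditions on $(\mu,p)$.
\end{lemma}

\begin{proof}
We have $h_1(0)\le0$, and $h_1'<0$ in $B$ by \eqref{eq:h}. Thus $u_1>1$ and $0<\theta_1<\theta-t$, which gives $T\le\theta$. By \eqref{eq:lim} the orbit cannot end in a collision with $m_1$. This proves the trichotomy. For openness it suffices to show that exits from $B$ are transverse.

At an exit through the real axis, \eqref{eq:u} gives
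\begin{equation}\label{eq:axis}
y'=-xu_1<0,\qquad u_2=\frac{x\,u_1}{x-1}.
\end{equation}
At an exit through the semicircle, $\gamma=\theta_1<\pi/3$ and $r_1=2\cos\gamma>1$. Suppose that $r_2'=0$ there. Then $u_2=2u_1>2$ by \eqref{eq:r}, and the component of \eqref{eq:ode} along $z-z_2$ reads
\[
r_2''=u_2(u_2-2)+m_1(r_1-r_1^{-2})\cos\gamma>0 .
\]
This is impossible for an orbit arriving from $r_2<1$. So $r_2'>0$.
\end{proof}

By \eqref{eq:axis}, an orbit which exits through $(0,1)$ has $h_2(T)>0$, and one which exits through $(1,2]$ has $h_2(T)<0$. The next lemma is proved in Section \ref{sec:est}.

\begin{lemma}\label{lem:faces}
If $a_2=1$ then $p$ is short. If $a_2=30$ then $p$ is long.
\end{lemma}

We call $(\theta,a_1,a_2)$ backward short, backward long, or a backward hit if $(\theta,a_2,a_1)$ is short, long, or a hit for the exchanged masses. By the mirror symmetry, a backward hit is ejected from $m_1$. Let $\SS$ be the set of pairs $(\mu,p)$ which are hits in both directions, and let $\SS_\mu\subset P$ be its slice at $\mu$. The set $\SS$ is closed in $(0,1)\times P$. Each of its points gives an $m_1$ to $m_2$ ejection-collision orbit in the upper half plane.

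We use Browder's form of the Brouwer fixed point theorem \cite{Br,MC}: \emph{if $X\subset\mathbb R^n$ is compact and convex and $f\colon[b_0,b_1]\times X\to X$ is continuous, then $\{(b,a):f(b,a)=a\}$ contains a compact connected set which meets both $\{b_0\}\times X$ and $\{b_1\}\times X$.}

\begin{proposition}\label{prop:cont}
For every $\mu$ and every $\varepsilon\in(0,\theta_0)$, the set $\SS_\mu$ contains a compact connected set which meets both $\{\theta=\varepsilon\}$ and $\{\theta=\theta_0\}$. If $\mu=1/2$, it can be chosen to consist of symmetric orbits.
\end{proposition}

\begin{proof}
Let
\[
d_2(p)=\operatorname{dist}(p,\{\text{not long}\})-\operatorname{dist}(p,\{\text{not short}\}).
\]
By Lemma \ref{lem:exit}, this continuous function is positive at long points, negative at short points, and zero exactly at hits. Define $d_1$ in the same way from the backward orbit. Let $R$ be the nearest point retraction of $\mathbb R$ onto $[1,30]$, and consider the fixed point equation
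\[
a_j=R\bigl(a_j-d_j(\theta,a_1,a_2)\bigr),\qquad j=1,2 .
\]
By Lemma \ref{lem:faces} it has no solution with $a_j=1$ or $a_j=30$. Hence every solution has $d_1=d_2=0$. Apply Browder's theorem with $\theta\in[\varepsilon,\theta_0]$ as the parameter.

If $\mu=1/2$, the points with $a_1=a_2$ give symmetric orbits, and such a point is a hit if and only if it is a backward hit. Apply the theorem to the single equation $a=R(a-d_2(\theta,a,a))$.
\end{proof}

We also need the local form of the hitting condition.

\begin{lemma}\label{lem:local}
Near any hit $(\mu^*,p^*)$, the hits are the zeros of a real analytic function $F(\mu,p)$, and their regularized collision time is continuous in $(\mu,p)$.
\end{lemma}

\begin{proof}
Regularize at $m_2$. The given orbit passes through $\zeta=0$ with velocity $v\ne0$. Fix a short interval $J$ of regularized time around this passage. For $(\mu,p)$ close to $(\mu^*,p^*)$, the orbit stays in $B$ until $J$ begins, and $\operatorname{Re}(\zeta/v)$ has a single simple zero in $J$. Let $F$ be the value of $\operatorname{Im}(\zeta/v)$ at that zero.

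If $F\ne0$, there is no collision during $J$, and $\arg\zeta$ changes by nearly $\pi$. Then $\arg(z-1)$ changes by nearly $2\pi$, so the orbit leaves $B$ and is not a hit. If $F=0$, the orbit collides during $J$, and $u_2$ is close to $1$ on the preceding part of $J$ by \eqref{eq:lim}. It cannot have left $B$ in that part, since \eqref{eq:axis} makes $|u_2|$ large at any exit close to $z_2$. So it is a hit.
\end{proof}

\section{The energy along the family}\label{sec:energy}

For a point of $\SS$, let $\Gamma$ be the infimum of $\gamma$ over its whole orbit. The orbit lies in $D$ if $\Gamma>\pi/2$, and leaves $\overline D$ if $\Gamma<\pi/2$.

The function $\Gamma$ is continuous on $\SS$. Indeed, if $s_c$ is the regularized time of either collision, then near that collision $\zeta/(s-s_c)$ is nonzero and jointly continuous in $(s,\mu,p)$, by Lemma \ref{lem:local} and its mirror image. So $\gamma$ extends continuously to the two collisions, jointly with the parameters.

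The infimum is attained between the collisions. Near the final collision $u_2\to1$, while $u_1-1$ has a positive lower bound by Lemma \ref{lem:exit}. Hence $\gamma'=u_1-u_2>0$ there. Likewise $\gamma'<0$ near the ejection.

The following lemma is the heart of the argument.

\begin{lemma}\label{lem:thales}
If $\Gamma=\pi/2$, then $C>2$.
\end{lemma}

\begin{proof}
Along the orbit $y>0$ and $\gamma\ge\pi/2$, so $r_1,r_2<1$. By \eqref{eq:h} and \eqref{eq:lim}, $h_1$ decreases from $0$ and $h_2$ increases to $0$. Thus $h_j<0$ and $u_j>1$ for $j=1,2$, and \eqref{eq:r} gives $r_1'>0$. Put
\[
Q_1=m_2\varphi(r_2)+r_1^2(1-u_1^2),\qquad Q_2=m_1\varphi(r_1)+r_2^2(1-u_2^2).
\]
We have $r_1^2(1-u_1^2)=2h_1-h_1^2/r_1^2$, and $2h_1'=m_2\varphi'(r_2)\,r_1\sin\gamma$. Using the last identity in \eqref{eq:r},
\[
Q_1'=m_2\varphi'(r_2)\bigl(r_2'+r_1u_1\sin\gamma\bigr)+\frac{2h_1^2r_1'}{r_1^3}
=r_1'\Bigl(m_2\varphi'(r_2)\cos\gamma+\frac{2h_1^2}{r_1^3}\Bigr)>0 ,
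\]
because $\varphi'(r_2)<0$ and $\cos\gamma\le0$. Since $Q_1\to0$ at the ejection, $Q_1>0$ along the orbit. By the mirror symmetry, $Q_2>0$ as well.

At a time when $\gamma=\pi/2$ we have $r_1^2+r_2^2=1$, and $|z'|^2=r_1^2u_1^2+r_2^2u_2^2$ by \eqref{eq:r}. So \eqref{eq:C} becomes
\[
C-2=Q_1+Q_2>0 .\qedhere
\]
\end{proof}

The next lemma is also proved in Section \ref{sec:est}.

\begin{lemma}\label{lem:small}
At points of $\SS$ with $\theta\le1/8$ we have $\Gamma>\pi/2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:exist}]
Fix $c\le2$. Choose $\varepsilon\le1/8$ so small that \eqref{eq:Cbound} gives $C<c$ at $\theta=\varepsilon$. Let $K$ be the connected set of Proposition \ref{prop:cont}, taken symmetric if $\mu=1/2$. Then
\begin{equation}\label{eq:ends}
\begin{aligned}
&\Gamma>\pi/2\ \text{ and }\ C<c &&\text{at the points of $K$ with }\theta=\varepsilon,\\
&\Gamma\le\gamma_0<\pi/2\ \text{ and }\ C<1.99 &&\text{at the points of $K$ with }\theta=\theta_0 .
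\end{aligned}
\end{equation}
Suppose that no point of $K$ has $C=c$ and $\Gamma>\pi/2$. By Lemma \ref{lem:thales}, the subsets
\[
\{C<c,\ \Gamma>\pi/2\}\quad\text{and}\quad\{C\le c,\ \Gamma\ge\pi/2\}
\]
of $K$ then coincide. This set is open and closed in $K$. By \eqref{eq:ends} it is neither empty nor all of $K$, a contradiction. This proves part 1. For $c\ge1.99$, the same argument applied to $\{C<c,\ \Gamma<\pi/2\}$ proves part 2.
\end{proof}

\section{Bifurcations of the family}\label{sec:bif}

We first bound the energy in terms of the masses.

\begin{lemma}\label{lem:mass}
On $\SS$ we have $C<2+4\sqrt{\mu(1-\mu)}$.
\end{lemma}

\begin{proof}
By the mirror symmetry we may assume $m_2\le m_1$. On $(0,T)$ we have $|z'|\ge r_1u_1>r_1$. At some time in this interval $r_2$ equals $\rho=\sqrt{m_2}/(\sqrt{m_1}+\sqrt{m_2})\le1/2$, and then $r_1\ge1-\rho\ge\rho$. At that time \eqref{eq:C} gives
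\[
C<\frac{2m_1}{r_1}+\frac{2m_2}{\rho}+m_2(\rho^2-r_1^2)\le\frac{2m_1}{1-\rho}+\frac{2m_2}{\rho}=2\bigl(\sqrt{m_1}+\sqrt{m_2}\bigr)^2 .\qedhere
\]
\end{proof}

By \eqref{eq:Cbound}, the set $\SS_\mu\cap\{C\ge2\}$ is compact. By Lemma \ref{lem:mass}, so is the part of $\SS$ on which $C$ has a fixed value greater than $2$.

Consider a point of $\SS$ with $C\ge2$. By \eqref{eq:Cbound} and Lemma \ref{lem:faces}, its component $p$ is interior to $P$. Since $x'(0)>0$, the nearby ejection orbits cross $x=1/2$ transversally, at points $p(\alpha,C,\mu)$ which depend analytically on the parameters. By the mirror image of Lemma \ref{lem:local} and its proof, these points are exactly the nearby backward hits. So $(\alpha,C,\mu)$ are local coordinates in which $\SS$ is the zero set of the analytic function
\[
G(\alpha,C,\mu)=F\bigl(\mu,p(\alpha,C,\mu)\bigr).
\]
The zeros of $G$ account for all ejection-collision orbits close to the given one.

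\begin{lemma}\label{lem:fold}
\begin{enumerate}
\item For fixed $\mu$ and fixed $C\ge2$, there are only finitely many points of $\SS$.
\item Let $Z$ be a slice of $\SS$ on which one of $\mu,C$ is fixed, and let $\tau$ be the other parameter. Near a point with $C\ge2$ and $\tau=\tau^*$, the set $Z$ consists of that point, $n_-$ analytic branches over $\tau<\tau^*$, and $n_+$ analytic branches over $\tau>\tau^*$. The branches are disjoint and converge to the point, and $n_-\equiv n_+\pmod 2$.
\item If $\tau$ attains its maximum or minimum on a connected component of $Z$ at a point with $C\ge2$, and the component contains other points, then that point is a fold.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The set in question is compact. Suppose that it has accumulation points, and take one at which the continuous function $\alpha\in[0,\pi]$ is largest. There $G(\cdot,C,\mu)$ has accumulating zeros, so it vanishes identically. This produces accumulation points with larger $\alpha$, a contradiction.

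2. By part 1, $G$ does not vanish identically in $\alpha$ at $\tau=\tau^*$. By the Weierstrass preparation theorem, its local zeros are those of a monic polynomial in $\alpha$ with coefficients real analytic in $\tau$, all of whose roots tend to the given angle as $\tau\to\tau^*$. Discard repeated factors. The discriminant is then nonzero for small $|\tau-\tau^*|>0$, so the real roots form disjoint analytic branches on each side of $\tau^*$. Non-real roots come in pairs, so $n_-$ and $n_+$ both have the parity of the degree.

3. All the branches at the point belong to its component. By extremality, one of $n_\pm$ is zero, so the other is even. It is not zero, because the point is not isolated in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:foldC}]
Let $K_n$ be the set given by Proposition \ref{prop:cont} for $\varepsilon=1/n$, with $n\ge8$. By Lemma \ref{lem:small} and \eqref{eq:ends}, $K_n$ contains a point with $\Gamma=\pi/2$. There $C>2$, by Lemma \ref{lem:thales}. It also contains a point with $C<1.99$, and hence one with $C=2$.

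Only finitely many points of $\SS_\mu$ have $C=2$. So one connected component $K$ of $\SS_\mu$ contains infinitely many of the $K_n$, and by \eqref{eq:Cbound} the energy is unbounded below on $K$. By compactness it attains a maximum $C^*>2$ on $K$. Lemma \ref{lem:fold} gives a fold there. The upper bounds on $C^*$ follow from \eqref{eq:Cbound} and Lemma \ref{lem:mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:foldmu}]
Let $E=\SS\cap\{\Gamma=\pi/2\}$. By Lemma \ref{lem:small}, the part of $E$ over any compact interval of $\mu$ is compact. Let $c_0$ be the least energy on its nonempty slice $\mu=1/2$. Then $c_0>2$ by Lemma \ref{lem:thales}.

Fix $c\in(2,c_0)$. By compactness, all points of $E$ with $\mu$ near $1/2$ have $C>c$. For each such $\mu$, the connected set of Proposition \ref{prop:cont} with $\varepsilon=1/8$ meets both $E$ and $\{C<2\}$, so it contains a point with $C=c$. Thus the compact slice $Z=\SS\cap\{C=c\}$ has a point over every $\mu$ near $1/2$. It therefore has a non-isolated point with $\mu<1/2$. By part 2 of Lemma \ref{lem:fold}, the component of this point contains an arc. On that component $\mu$ attains a minimum $\mu_*\in(0,1/2)$, and part 3 applies.
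\end{proof}

\section{Estimates}\label{sec:est}

It remains to prove Lemmas \ref{lem:faces} and \ref{lem:small}. Throughout, $t\in[0,T)$. Thus $0<y\le r_2<1$, the angle $\theta_1$ decreases at a rate greater than $1$, and $T\le\theta<1$. Recall that $h_2<0$ means $\theta_2'>1$, and that $\theta_2\ge\theta_1$ implies $r_1\ge r_2$ and hence $r_1\ge1/2$.

\begin{proof}[Proof of Lemma \ref{lem:faces}]
\emph{The face $a_2=30$.} Here $h_2(0)=-29r^2<-7$. As long as $h_2<0$ we have $\theta_2\ge\theta\ge\theta_1$, so $r_1\ge1/2$ and $h_2'\le7$ by \eqref{eq:h}. Since $T<1$, it follows that $h_2\le h_2(0)+7<0$ throughout. A hit has $h_2\to0$, and a short orbit ends with $h_2>0$. So $p$ is long.

\emph{The face $a_2=1$.} Here $h_2(0)=0$ and $h_2'(0)>0$. Let $(0,t_2)$ be the maximal interval of this form in $(0,T)$ on which $h_2>0$. On it $u_2<1<u_1$, so $\gamma$ increases and $\gamma\ge\gamma_0$. We claim that $h_2$ stays away from zero as $t\to t_2$.

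If $r_1<1$ on $(0,t_2)$, then $h_2$ is increasing and the claim holds. Otherwise let $t_1<t_2$ be the first time at which $r_1=1$. We compare what $h_2$ gains before $t_1$ with what it can lose afterwards.

At $t_1$ the triangle is isosceles with $\gamma=\theta_2$, so $\gamma<\pi/2$. Hence $\gamma_0\le\gamma<\pi/2$ on $[0,t_1]$, and \eqref{eq:r} gives $r_1'\sin\gamma\le r_2$ there. Therefore
\[
h_2'=m_1(r_1^{-2}-r_1)\,r_2\sin\gamma\ \ge\ m_1(r_1^{-2}-r_1)\,r_1'\sin^2\gamma_0=-\tfrac12m_1\sin^2\gamma_0\,\frac{d}{dt}\varphi(r_1).
\]
(The inequality is trivial where $r_1'<0$.) Now $\sin^2\gamma_0=0.91$, and
\[
\varphi(r_1(0))\ge\varphi\bigl(\sqrt{5/7}\bigr)=\tfrac57+2\sqrt{7/5}-3>0.08 .
\]
Integrating gives $h_2(t_1)>0.036\,m_1$.

After $t_1$, the function $h_2$ decreases only when $r_1>1$. At such times $\theta_2>\gamma\ge\gamma_0$. Hence $\gamma<\pi/2$, $\theta_1<\pi-2\gamma_0$, and $r_1\le1/\sin\gamma_0<1.05$. So
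\[
-h_2'=m_1(r_1-r_1^{-2})\sin\theta_1\le(1.05-0.91)\,m_1\,|\theta_1'|\sin\theta_1 .
\]
Since $\theta_1$ is monotone, the total loss is at most
\[
0.14\,m_1\int_0^{\pi-2\gamma_0}\sin\sigma\,d\sigma=0.28\,m_1\cos^2\gamma_0<0.026\,m_1 .
\]
Thus $h_2>0.01\,m_1$ on $[t_1,t_2)$, and the claim follows.

Consequently $t_2=T$ and $h_2$ ends with a positive value. This excludes a hit and an exit through $(1,2]$. An exit through the semicircle would have $\gamma=\theta_1<\pi/3<\gamma_0$, which is also excluded. So $p$ is short.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:small}]
By the mirror symmetry it suffices to consider $t\ge0$. We first show that $u_2<3$ at any time $t$ with $\theta_2(t)\ge\pi/4$.

This is clear if $h_2(t)\ge0$. Otherwise let $t'$ be the next zero of $h_2$, or $t'=T$ if there is none. In both cases $h_2\to0$ at $t'$. On $[t,t')$ the angle $\theta_2$ increases, so $\theta_2\ge\pi/4>\theta_1$ and $r_1\ge1/2$. On this interval we therefore have
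\[
1-r_1\le1-x\le y ,
\]
and wherever $r_1<1$ we have
\[
y\le\sin\theta_1\le\sin\theta_1(t)\le r_2(t).
\]
Since $\rho^{-3}-1\le14(1-\rho)$ for $\rho\in[1/2,1]$, equation \eqref{eq:h} gives $h_2'\le14\,r_2(t)^2$ on $[t,t')$. Hence $-h_2(t)\le14\,\theta\,r_2(t)^2$, that is, $u_2(t)\le1+14\theta<3$.

The angle $\theta_2$ starts below $\pi/4$, and $T\le\theta$. So $\theta_2\le\pi/4+3\theta$ throughout, and
\[
\gamma=\pi-\theta_1-\theta_2\ge\tfrac{3\pi}4-4\theta\ge\tfrac{3\pi}4-\tfrac12>\tfrac\pi2 .\qedhere
\]
\end{proof}

\appendix
\section{Remarks on the literature}\label{sec:lit}

Shooting guided by a monotone quantity goes back, in this problem, to Birkhoff's construction of the retrograde orbit \cite{Bi}. Liu and Salom\~ao \cite{LS} give a recent version for Hill's problem, with analytic shooting curves. Dividing initial conditions into two open sets according to their exits is Wa\.zewski's method \cite{Wa}. The passage from a continuum of solutions to analytic arcs is standard in analytic bifurcation theory \cite{BT}, and the parity in Lemma \ref{lem:fold} is the classical fact that a real analytic curve has an even number of half branches at each point. The torque formulas \eqref{eq:h} are classical too, and $Q_j$ is a variant of the Kepler energy about $m_j$. We know of no earlier source for Lemma \ref{lem:thales} or Lemma \ref{lem:faces}.

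Other methods answer neighbouring questions. Orbits which are ejected from a primary and return to the same one are treated analytically, for every mass ratio and large $C$, in \cite{SORS}, and by Floer homology below the first critical energy in \cite{FZ}. Moeckel \cite{Mo} uses the Maupertuis principle to find transit orbits through the neck between the primaries. Chen and Yu \cite{CY} exclude interior collisions for action minimizers of the restricted problem. That approach prescribes the flight time rather than the Jacobi constant.

For locating a fold to several digits and verifying that it is nondegenerate, the validated computations of \cite{AM} remain the only proof known to us.

\begin{thebibliography}{99}
\bibitem{LC} T. Levi-Civita, Sur la r\'egularisation du probl\`eme des trois corps, \emph{Acta Math.} 42 (1920), 99--144.
\bibitem{Ll} J. Llibre, On the restricted three-body problem when the mass parameter is small, \emph{Celestial Mech.} 28 (1982), 83--105.
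\bibitem{LL} E. A. Lacomba and J. Llibre, Transversal ejection-collision orbits for the restricted problem and the Hill's problem with applications, \emph{J. Differential Equations} 74 (1988), 69--85.
\bibitem{GLS} M. Guardia, J. Lamas and T. M-Seara, Second-species dynamics in the restricted planar circular three body problem: chaos, final motions and periodic orbits, arXiv:2512.20430.
\bibitem{CKM} M. J. Capi\'nski, S. Kepley and J. D. Mireles James, Computer assisted proofs for transverse collision and near collision orbits in the restricted three body problem, \emph{J. Differential Equations} (2023); arXiv:2205.03922.
\bibitem{AM} G. Arioli and J. D. Mireles James, Branches and bifurcations of ejection-collision orbits in the planar circular restricted three body problem, \emph{Nonlinearity} 38 (2025), 045010; arXiv:2401.06094.
\bibitem{Sz} V. Szebehely, \emph{Theory of Orbits}, Academic Press, 1967.
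\bibitem{Br} F. E. Browder, On continuity of fixed points under deformations of continuous mappings, \emph{Summa Brasil. Math.} 4 (1960), 183--191.
\bibitem{MC} A. Mas-Colell, A note on a theorem of F. Browder, \emph{Math. Programming} 6 (1974), 229--233.
\bibitem{Bi} G. D. Birkhoff, The restricted problem of three bodies, \emph{Rend. Circ. Mat. Palermo} 39 (1915), 265--334.
\bibitem{LS} L. Liu and P. A. S. Salom\~ao, Birkhoff conjecture and finite energy foliations in Hill's lunar problem, arXiv:2606.12912.
\bibitem{Wa} T. Wa\.zewski, Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires, \emph{Ann. Soc. Polon. Math.} 20 (1947), 279--313.
\bibitem{BT} B. Buffoni and J. Toland, \emph{Analytic Theory of Global Bifurcation}, Princeton University Press, 2003.
\bibitem{SORS} T. M-Seara, M. Oll\'e, \'O. Rodr\'iguez and J. Soler, Generalised analytical results on $n$-ejection-collision orbits in the RTBP. Analysis of bifurcations, arXiv:2203.02950.
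\bibitem{FZ} U. Frauenfelder and L. Zhao, Existence of either a periodic collisional orbit or infinitely many consecutive collision orbits in the planar circular restricted three-body problem, arXiv:1705.02244.
\bibitem{Mo} R. Moeckel, A variational proof of existence of transit orbits in the restricted three-body problem, \emph{Dyn. Syst.} 20 (2005), 45--58.
\bibitem{CY} K.-C. Chen and G. Yu, Marchal-type lemmas for the restricted $(N+1)$-body problem with their applications, arXiv:2610.22849.
\end{thebibliography}

\end{document}
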